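\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Weak Jacobi forms from Zhu's one-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Krauel and Mason showed that the traces of $q^{L(0)-\mathbf{c}/24}\zeta^{h(0)}$ on the irreducible modules of a strongly regular vertex operator algebra form a vector-valued weak Jacobi form, provided that $h(0)$ is semisimple with integer eigenvalues. We give a short proof that uses only the axioms and Zhu's results on $1$-point functions. It also shows that the permutation in their elliptic transformation law may be taken to be trivial, and that the index is an integer.
\end{abstract}

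\section{Introduction}

By a theorem of Zhu \cite{Z}, the characters of a rational, $C_2$-cofinite vertex operator algebra (VOA) are the components of a vector-valued modular form. Krauel and Mason \cite{KM1} proved that they become a \emph{weak Jacobi form} when a second variable records the eigenvalues of a weight one state. The aim of this note is to derive their theorem directly from Zhu's.

\medskip
The proof in \cite{KM1} rests on three further results. Holomorphy is quoted from Dong, Liu and Ma \cite{DLMa}, who use a spanning set for modules. The modular law is a reformulation of Miyamoto's theorem on theta functions \cite{M1}, which is proved by way of $n$-point functions for all $n$. The elliptic law comes from Li's $\Delta$-operator \cite{L}, together with the fact that irreducible weak modules are ordinary. Addabbo and Keller \cite{AK} have since shortened the proof of the modular law, using recursions for correlators that contain both zero modes and vertex operators. Extensions beyond the $C_2$-cofinite case, by means of conformal blocks, are given in \cite{AE} and \cite{AEL}. None of these results is needed below.

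\medskip
We fix notation, following \cite{LL} for generalities. Throughout, $V$ is a simple VOA of central charge $\mathbf{c}$ that is \emph{strongly regular}: it is rational and $C_2$-cofinite, $V=\mathbb{C}\mathbf{1}\oplus V_1\oplus\cdots$, and $L(1)V_1=0$. Here $C_2$-cofiniteness means that the span $C_2(V)$ of the states $a(-2)b$ has finite codimension. The inequivalent irreducible $V$-modules are $M^1=V, M^2,\ldots,M^r$, and on each of them we write $Y(a,x)=\sum_n a(n)x^{-n-1}$. The invariant form is normalized so that $a(1)b=\langle a,b\rangle\mathbf{1}$ for $a,b\in V_1$. For $h\in V_1$, $\tau$ in the upper half-plane $\mathbb{H}$, and $z\in\mathbb{C}$, put
\[
J_{j,h}(\tau,z):=\Tr_{M^j}q^{L(0)-\mathbf{c}/24}\zeta^{h(0)}
\qquad (q=e^{2\pi i\tau},\ \zeta=e^{2\pi iz}).
\]

The following statement contains the main theorem of \cite{KM1}.

\medskip
\noindent
{\bf Theorem 1} Let $V$ be a simple, strongly regular VOA, and let $h\in V_1$ be such that $h(0)$ is semisimple with integer eigenvalues on each of $M^1,\ldots,M^r$. Then every $J_{j,h}$ converges to a holomorphic function on $\mathbb{H}\times\mathbb{C}$. For all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb{Z})$, $(u,v)\in\mathbb{Z}^2$ and $1\le j\le r$ we have
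\begin{eqnarray*}
&&\ (i)\ \ J_{j,h}\left(\gamma\tau,\frac{z}{c\tau+d}\right)
=e^{\pi i cz^2\langle h,h\rangle/(c\tau+d)}\sum_{l=1}^r a_{jl}(\gamma)J_{l,h}(\tau,z),\\
&&(ii)\ \ J_{j,h}(\tau,z+u\tau+v)=e^{-\pi i\langle h,h\rangle(u^2\tau+2uz)}J_{j,h}(\tau,z),
\end{eqnarray*}
where the scalars $a_{jl}(\gamma)$ depend only on $\gamma$.

\medskip
In \cite{KM1} the right side of (ii) involves $J_{j',h}$ for some permutation $j\mapsto j'$. The sharper form given here has the following consequence.

\medskip
\noindent
{\bf Theorem 2} Under the hypotheses of Theorem 1, the index $\langle h,h\rangle/2$ is an integer.

\bigskip
\noindent
{\bf Remarks}\\
1. The index is shown in \cite{KM1} to be rational in general, and integral when $r=1$.\\
2. Part (ii), with no permutation, is the one-variable case of a formula conjectured in \cite{DLMa}, Section 1.2.\\
3. Integrality of the eigenvalues is not used in our proofs of holomorphy and of (i).

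\bigskip
The main point of the proof is the identity
\begin{equation}\label{key}
e^{\langle h,h\rangle E_2(\tau)x^2/2}\,J_{j,h}\left(\tau,\frac{x}{2\pi i}\right)
=\sum_{p\ge0}Z_j(h[-1]^p\mathbf{1},\tau)\,\frac{x^p}{p!},
\end{equation}
in which $Z_j$ is Zhu's $1$-point function and $E_2$ is the Eisenstein series of weight $2$. It follows from a three-term recursion. The coefficient of $x^p$ on the right is modular of weight $p$ by Zhu's theorem, and this gives (i). Part (ii) is then a formal consequence of (i) and periodicity in $z$. Convergence comes from a bound on the eigenvalues of $h(0)$, which we obtain by showing that a certain polynomial is divisible by a Vandermonde determinant.

\medskip
These steps have precedents. For Heisenberg and lattice VOAs, closed formulas for $1$-point functions of the kind appearing in (\ref{key}) are due to Dong, Mason and Nagatomo \cite{DMN} and to Mason and Tuite \cite{MT1}. The recursion for $h[-1]$ in the presence of $\zeta^{h(0)}$ is recorded in \cite{KM2}. It is standard that an exponential of $E_2$ turns the Taylor coefficients of a Jacobi form into modular forms (see e.g.\ \cite{EMS}, Section 6); we run that argument in reverse. The deduction of (ii) uses the familiar fact that the two basic translations are conjugate in the Jacobi group. Finally, the eigenvalue bound also follows from the spanning sets without repeated modes of \cite{GN}, \cite{B} and \cite{M2}. Our direct proof combines their filtration by total weight with the use of polynomial correlation functions, as in Feigin and Stoyanovsky \cite{FS}.

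\section{Proofs}

We first state what we take from Zhu. Let $\wt a$ denote the $L(0)$-weight of $a$, and extend $o(a):=a(\wt a-1)$ linearly to $V$. The operators
\[
Y[a,x]=\sum_n a[n]x^{-n-1}:=e^{x\wt a}\,Y(a,e^x-1)
\]
define a second VOA structure on $V$, with vacuum $\mathbf{1}$ and Virasoro vector $\omega-\frac{\mathbf{c}}{24}\mathbf{1}$ (\cite{Z}, Theorem 4.2.1). Its weight spaces are denoted by $V_{[p]}$, and primary states have the same weight in both structures. For $a\in V_1$ we have $a[0]=a(0)$, while for $m\geq1$ the operator $a[m]-a(m)$ is a linear combination of the $a(n)$ with $n>m$. The Eisenstein series are
\[
E_{2k}(\tau):=-\frac{B_{2k}}{(2k)!}+\frac{2}{(2k-1)!}\sum_{n\ge1}\frac{n^{2k-1}q^n}{1-q^n},
\]
and in this normalization
\begin{equation}\label{E2}
\frac{E_2(\gamma\tau)}{(c\tau+d)^2}=E_2(\tau)-\frac{c}{2\pi i(c\tau+d)}.
\end{equation}

Put $Z_N(a,\tau):=\Tr_N o(a)q^{L(0)-\mathbf{c}/24}$ for a module $N$, and $Z_j:=Z_{M^j}$. \emph{Zhu's recursion} (\cite{Z}, Proposition 4.3.5; see also \cite{MT2}, Theorem 5.10) is the identity of formal $q$-series
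\begin{equation}\label{rec}
Z_N(a[-1]b,\tau)=\Tr_N o(a)o(b)q^{L(0)-\mathbf{c}/24}+\sum_{k\ge1}E_{2k}(\tau)Z_N(a[2k-1]b,\tau),
\end{equation}
valid for states $a,b$ of an arbitrary VOA and any ordinary module $N$. \emph{Zhu's theorem} (\cite{Z}, Theorems 4.4.1 and 5.3.2; see \cite{DLM} for the present hypotheses) says that for rational, $C_2$-cofinite $V$ the series $Z_j(w,\tau)$ converge on $\mathbb{H}$, and that there are scalars $a_{jl}(\gamma)$, independent of $w$, $p$ and $\tau$, such that
\begin{equation}\label{zhu}
Z_j(w,\gamma\tau)=(c\tau+d)^p\sum_{l=1}^r a_{jl}(\gamma)Z_l(w,\tau)\qquad(w\in V_{[p]}).
\end{equation}

\bigskip
Now fix $h$ as in Theorem 1, and abbreviate $\kappa:=\langle h,h\rangle$ and $J_j:=J_{j,h}$. The operator $h(0)$ commutes with all $L(n)$ and satisfies $[h(0),a(m)]=(h(0)a)(m)$. We call its eigenvalues \emph{charges}, and we call a common eigenvector of $L(0)$ and $h(0)$ \emph{homogeneous}. Let $M=M^j$ have lowest weight $\lambda$, and let $M(n,k)$ be its subspace of weight $\lambda+n$ and charge $k$.

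\begin{proposition}\label{bound}
There is a constant $C$ such that $|k|\le C(1+\sqrt n)$ whenever $M(n,k)\neq0$.
\end{proposition}
{\bf Proof:} We use the standard formulas (\cite{LL})
\begin{gather}
[a(m),b(l)]=\sum_{t\ge0}\binom{m}{t}(a(t)b)(m+l-t),\label{comm}\\
\begin{aligned}
Y(a(-1)b,x)&={:}Y(a,x)Y(b,x){:}\,,\\
Y(a(-2)b,x)&={:}(\partial_xY(a,x))Y(b,x){:}\,,
\end{aligned}\label{normal}
\end{gather}
and $\wt(a(t)b)=\wt a+\wt b-t-1$.

Fix a nonzero $w\in M(0,k_0)$ for some $k_0$. A \emph{word} is an expression $a^1(m_1)\cdots a^s(m_s)w$ with homogeneous $a^t\in V$. Its \emph{length} is $s\geq 0$ and its \emph{total weight} is $\sum_t\wt a^t$. Words span $M$, because $M$ is irreducible. Suppose that $M(n,k)\ne0$, and let $\Pi$ be the projection of $M$ onto this summand. Among the words not killed by $\Pi$, choose one with least total weight $W$ and, subject to that, least length $s$. With $a^1,\ldots,a^s$ the states in this word, set
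\[
P:=x_1^{\wt a^1}\cdots x_s^{\wt a^s}\;\Pi\, Y(a^1,x_1)\cdots Y(a^s,x_s)w\neq0 .
\]

By (\ref{comm}), exchanging adjacent modes changes a word by words of smaller total weight. The modes occurring in $P$ may therefore be reordered freely. The coefficient of $x^e$ in $x^{\wt a}Y(a,x)$ raises weights by $e$, so it kills $w$ if $e<0$. Moving each vertex operator in turn next to $w$, we see that $P$ is a \emph{polynomial} with coefficients in $M(n,k)$, homogeneous of degree $n$.

If $s\geq2$, then for the same reason $P$ is unchanged when its first two vertex operators are normally ordered. Now put $x_1=x_2$. By (\ref{normal}), each resulting coefficient is the image under $\Pi$ of a word in $a^1(-1)a^2,a^3,\ldots,a^s$. Such a word has total weight $W$ and length $s-1$, so its image is zero. Any two vertex operators can be moved to the front, so $P$ is divisible by $\prod_{t<t'}(x_t-x_{t'})$. Comparing degrees gives $s(s-1)/2\le n$. Hence, in all cases,
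\[
s\le1+\sqrt{2n}.
\]

Finally, no $a^t$ lies in $C_2(V)$. Otherwise $a^t$ would be a sum of states $b(-2)b'$ with $b,b'$ homogeneous and $\wt b+\wt b'=\wt a^t-1$, and (\ref{normal}) would express our word through words of total weight $W-1$. So the charge of $a^t$ is an eigenvalue of $h(0)$ on the finite-dimensional space $V/C_2(V)$. Let $K$ bound the absolute values of these eigenvalues. Since $k-k_0$ is the sum of the charges of the $a^t$, we obtain $|k-k_0|\le Ks\le K(1+\sqrt{2n})$. $\hfill\Box$

\bigskip
The holomorphy of $J_j$ follows. Indeed, for $|q|\le\rho<1$ and $|\mathrm{Im}\,z|\le R$,
\[
\sum_{n,k}\dim M(n,k)\,|q^n\zeta^k|\le\sum_{n\geq 0}\dim M_{\lambda+n}\;\rho^n e^{2\pi RC(1+\sqrt n)}.
\]
The right side is finite, because the convergence of $Z_j(\mathbf{1},\tau)$ means that $\sum_n\dim M_{\lambda+n}\,q^n$ has radius of convergence at least $1$. Thus $J_j$ converges absolutely and locally uniformly on $\mathbb{H}\times\mathbb{C}$.

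\bigskip
Next we establish (\ref{key}). Set
\[
w_p:=h[-1]^p\mathbf{1},\qquad G_j(\tau,x):=e^{\kappa E_2(\tau)x^2/2}J_j(\tau,x/2\pi i).
\]

\begin{proposition}\label{taylor}
We have $w_p\in V_{[p]}$, and for all $(\tau,x)\in\mathbb{H}\times\mathbb{C}$,
\[
G_j(\tau,x)=\sum_{p\ge0}Z_j(w_p,\tau)\frac{x^p}{p!}.
\]
\end{proposition}
{\bf Proof:} Since $h$ is primary, $h\in V_{[1]}$ and so $w_p\in V_{[p]}$. Skew-symmetry and the grading give $h(m)h=\delta_{m,1}\kappa\mathbf{1}$ for $m\ge0$, and hence also $h[m]h=\delta_{m,1}\kappa\mathbf{1}$. Therefore $[h[m],h[l]]=m\kappa\delta_{m+l,0}$, and
\[
h[m]w_p=\delta_{m,1}\,p\kappa\,w_{p-1}\qquad(m\ge0),
\]
where $w_{-1}:=0$.

The kernel of $h(0)$ in $V$ is a subVOA containing $\omega$, $h$ and all $w_p$. The charge $k$ subspace $N$ of $M^j$ is an ordinary module for it, on which $o(h)$ is the scalar $k$. Taking $a=h$ and $b=w_p$ in (\ref{rec}), we find
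\[
Z_N(w_{p+1},\tau)=k\,Z_N(w_p,\tau)+p\kappa E_2(\tau)\,Z_N(w_{p-1},\tau).
\]
The derivatives at $0$ of $g(x):=e^{kx+\kappa E_2(\tau)x^2/2}$ obey the same recursion, because $g'=(k+\kappa E_2(\tau)x)g$. Consequently
\[
Z_N(w_p,\tau)=g^{(p)}(0)\,Z_N(\mathbf{1},\tau)
=\partial_x^p\big|_{x=0}\Big(e^{\kappa E_2(\tau)x^2/2}\Tr_N e^{xh(0)}q^{L(0)-\mathbf{c}/24}\Big).
\]
Now sum over $k$; only finitely many $k$ contribute to each power of $q$. This yields $Z_j(w_p,\tau)=\partial_x^pG_j(\tau,0)$ as $q$-series. It is also an equality of functions, since the series for $J_j$ may be differentiated termwise. As $G_j$ is entire in $x$, it is the sum of its Taylor series. $\hfill\Box$

\bigskip
We can now prove part (i) of Theorem 1. By Proposition \ref{taylor} and (\ref{zhu}),
\[
G_j\left(\gamma\tau,\frac{x}{c\tau+d}\right)=\sum_{l=1}^r a_{jl}(\gamma)G_l(\tau,x).
\]
Put $x=2\pi iz$ and divide by the exponential factor on the left. What remains is (i), because (\ref{E2}) gives
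\[
\frac{\kappa x^2}{2}\left(E_2(\tau)-\frac{E_2(\gamma\tau)}{(c\tau+d)^2}\right)=\frac{\pi i\kappa cz^2}{c\tau+d}.
\]

\medskip
For part (ii), note that every $J_l$ has period $1$ in its second argument, since the charges are integers. So we may take $v=0$. Applying (i) with $\gamma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at the point $(-1/\tau,z/\tau)$ gives
\[
e^{\pi i\kappa z^2/\tau}J_j(\tau,z)=\sum_{l=1}^r a_{jl}(\gamma)\,J_l\left(-\frac1\tau,\frac z\tau\right).
\]
Replacing $z$ by $z+u\tau$ adds $u$ to $z/\tau$, which leaves the right side unchanged. Hence
\[
J_j(\tau,z+u\tau)=e^{\pi i\kappa(z^2-(z+u\tau)^2)/\tau}J_j(\tau,z)=e^{-\pi i\kappa(u^2\tau+2uz)}J_j(\tau,z),
\]
and Theorem 1 is proved. $\hfill\Box$

\bigskip
It remains to prove Theorem 2. The weights of $V$ are integers, so that $J_1(\tau+1,z)=e^{-2\pi i\mathbf{c}/24}J_1(\tau,z)$. Using (ii) at $\tau+1$ with $(u,v)=(1,0)$, and at $\tau$ with $(u,v)=(1,1)$, we get
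\[
e^{-\pi i\kappa(\tau+1+2z)}J_1(\tau,z)=J_1(\tau,z+\tau+1)=e^{-\pi i\kappa(\tau+2z)}J_1(\tau,z).
\]
Since $J_1$ is not identically zero, $e^{\pi i\kappa}=1$, that is, $\kappa/2\in\mathbb{Z}$. $\hfill\Box$

\end{document}
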